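# The Lipschitz Baumgartner axiom is false: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Switzer [7] asserts that, consistently, every $\aleph_1$-dense subset of Baire or Cantor space can be injected into every other by a Lipschitz map. We refute this in ZFC. The same example answers a question of Kunen about the real line. We then give a short, self-contained proof that the theorem becomes true if injectivity is required only on an $\aleph_1$-dense subset of the domain. Of the four axioms introduced in [7], three are false, and the fourth is consistent and follows from PFA.

## 1. Introduction

Let $Z$ be $2^\omega$ or $\omega^\omega$. For distinct $x,y\in Z$, let $\Delta(x,y)$ be the first coordinate at which they differ, and put $d(x,y)=2^{-\Delta(x,y)}$. This is an ultrametric. On these spaces, *Lipschitz* means Lipschitz with constant $1$. A set is *$\aleph_1$-dense* if it meets every nonempty open set in exactly $\aleph_1$ points.

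Switzer [7, Definitions 3.1–3.3] introduced the following axioms. Each is a statement about all $\aleph_1$-dense subsets $A,B$ of the indicated space.

- $\mathsf{BA}_{\rm Lip}(Z)$: some Lipschitz $f:Z\to Z$ maps $A$ injectively into $B$.
- $\overline{\mathsf{BA}}_{\rm Lip}(\omega^\omega)$: some Lipschitz $f:\omega^\omega\to\omega^\omega$ maps $A$ bijectively onto $B$.
- $\overline{\mathsf{BA}}_{\rm Lip}(2^\omega)$: there are Lipschitz $f_j:2^\omega\to2^\omega$, $j<\omega$, with $B=\bigcup_j f_j[A]$.

The main theorem of [7] (Theorem 1.2, strengthened in Theorem 4.3 and Corollary 4.4) says that these axioms can be forced by ccc forcing over a model of CH, and that they follow from PFA.

**That theorem is false, so I do not prove it as stated.** I give a refutation, followed by a proof of a corrected statement.

### Results

**Theorem 1 (ZFC).** *For $Z=2^\omega$ and for $Z=\omega^\omega$ there are $\aleph_1$-dense $A,B\subseteq Z$ with the following property. For every injection $f:A\to B$ and every $\ell<\omega$, there is an uncountable $X\subseteq A$ such that*
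$$d(f(x),f(y))>2^\ell\, d(x,y)\qquad\text{for all distinct }x,y\in X.$$
*In particular, $\mathsf{BA}_{\rm Lip}(2^\omega)$, $\mathsf{BA}_{\rm Lip}(\omega^\omega)$ and $\overline{\mathsf{BA}}_{\rm Lip}(\omega^\omega)$ are false.*

**Theorem 2.** *The following statements follow from PFA. They can also be forced together by a finite support ccc iteration over any model of $\mathsf{CH}+2^{\aleph_1}=\aleph_2$.*

1. *For all $\aleph_1$-dense $A,B\subseteq\omega^\omega$ there is a Lipschitz $f:\omega^\omega\to\omega^\omega$ with $f[A]=B$ that maps some $\aleph_1$-dense $A^*\subseteq A$ bijectively onto $B$.*
2. *For all $\aleph_1$-dense $A,B\subseteq2^\omega$ there is a Lipschitz $f:2^\omega\to2^\omega$ with $f[A]\subseteq B$ that is injective on some $\aleph_1$-dense $A^*\subseteq A$.*
3. *$\overline{\mathsf{BA}}_{\rm Lip}(2^\omega)$ holds.*

The only conclusion lost from the claim in [7] is $A^*=A$, which Theorem 1 rules out. The hypothesis $2^{\aleph_1}=\aleph_2$ is the usual one for the bookkeeping argument invoked in [7].

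Part 3 establishes the consistency of the axiom used in [7, Theorem 1.5] for the application to Cichoń's diagram. It also shows that the implication $\overline{\mathsf{BA}}_{\rm Lip}(2^\omega)\Rightarrow\mathsf{BA}_{\rm Lip}(2^\omega)$, displayed in [7, Section 3], is not a theorem of ZFC.

### Previous work and what is new

Baumgartner proved that all $\aleph_1$-dense sets of reals can consistently be order-isomorphic [2], and that this follows from PFA [3]. ZFC counterexamples were known for isometries [7, Section 2] and for bi-Lipschitz maps ([4, Theorem 22], [6, Theorem 1.5]). Those examples use control of both the map and its inverse.

The closest positive result I know is due to Kunen [6, Theorem 1.6]. Under PFA, for $\aleph_1$-dense $D,E\subseteq\mathbb R$, there is an increasing differentiable bijection $f$ of $\mathbb R$ with $0\le f'\le2$ and $f[D^*]=E$ for some $\aleph_1$-dense $D^*\subseteq D$. Kunen left open whether one can take $D^*=D$. Corollary 3 below shows that one cannot.

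To my knowledge, Theorem 1 and Corollary 3 are new, and Theorem 2 has no earlier valid proof. The following ideas are borrowed.

- The counterexample uses Sierpiński's covering of $\omega_1\times\omega_1$ by countably many functions and their inverses, coded into reals as by Kubiś and Vejnar [5] and Kunen [6, Section 2].
- Proving the ccc with a chain of elementary submodels is the method of Abraham, Rubin and Shelah [1].
- Making each value appear in the chain before its argument is Kunen's idea [6, Section 5].
- The passage from CH to PFA is Baumgartner's [3].

The simplification is in the ccc proof. The argument in [7] uses recursively constructed partitions, a $\Delta$-system and a minimal counterexample. Kunen's compatibility lemma [6, Lemma 5.3], which must also preserve order, requires the domain points to have distinct heights in the chain and thins an uncountable family at each step of an induction. Here all of this is replaced by Lemma 4, which applies elementarity once per coordinate to a single tuple.

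The proofs use only textbook facts: Fodor's lemma, the Löwenheim–Skolem theorem, the basics of finite support iteration, and the properness of a $\sigma$-closed forcing followed by a ccc forcing.

## 2. The counterexample

The point $a_\alpha$ below spells out a real $x_\alpha$ slowly, while $b_\beta$ spells out all $x_\alpha$ with $\alpha\le\beta$ much faster. An injection cannot always lower the index, so it must often send a slow code of a real to a fast code of the same real.

**Proof of Theorem 1.** Fix distinct $x_\alpha\in2^\omega$ for $\alpha<\omega_1$. For each $\beta<\omega_1$ fix a surjection $e_\beta:\omega\to\beta+1$ with $e_\beta(0)=\beta$. Define $a_\alpha,b_\beta\in2^\omega$ by
$$a_\alpha(k^2)=x_\alpha(k),\qquad b_\beta\big(2^n(2k+1)\big)=x_{e_\beta(n)}(k)\qquad(n,k<\omega),$$
with all other coordinates equal to $0$. The $a_\alpha$ are distinct. So are the $b_\beta$, because $b_\beta(2k+1)=x_\beta(k)$.

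Let $A$ be the set of points of $Z$ that are eventually equal to some $a_\alpha$. Let $B$ be the set of those eventually equal to some $b_\beta$. Each class of eventual equality is countable and dense. Hence $A$ and $B$ are each a union of $\aleph_1$ disjoint countable dense sets, so they are $\aleph_1$-dense.

Let $f:A\to B$ be injective. Choose $h(\alpha)$ so that $f(a_\alpha)$ is eventually equal to $b_{h(\alpha)}$. The fibres of $h$ are countable, so by Fodor's lemma $\{\alpha:h(\alpha)<\alpha\}$ is nonstationary. Thus uncountably many $\alpha$ satisfy $\alpha\le h(\alpha)$, and each of these equals $e_{h(\alpha)}(n)$ for some $n$. By the pigeonhole principle there are an uncountable $I\subseteq\omega_1$ and fixed $n,m<\omega$ such that
$$f(a_\alpha)\big(2^n(2k+1)\big)=x_\alpha(k)\qquad\text{for all }\alpha\in I,\ k\ge m. \tag{1}$$

Increase $m$ so that $2^n(2k+1)<k^2-\ell$ for all $k\ge m$. Then shrink $I$ to an uncountable set on which $x_\alpha{\restriction}m$ is constant. For distinct $\alpha,\gamma\in I$, the number $k=\Delta(x_\alpha,x_\gamma)$ is at least $m$. So (1) gives
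$$\Delta\big(f(a_\alpha),f(a_\gamma)\big)\le 2^n(2k+1)<k^2-\ell=\Delta(a_\alpha,a_\gamma)-\ell .$$
Take $X=\{a_\alpha:\alpha\in I\}$. ∎

**Where the argument in [7] fails.** The proof of [7, Lemma 4.1] partitions $A$ and $B$ into countable dense sets $A_\xi$ and $B_\xi$. It forces with the finite Lipschitz injections that send points of each $A_\xi$ into $B_\xi$.

For the sets of Theorem 1, no choice of partitions makes this poset ccc. Indeed, take any bijection $f$ with $f[A_\xi]=B_\xi$ for all $\xi$, and take $X$ from Theorem 1 with $\ell=0$. The conditions $\{(x,f(x))\}$, $x\in X$, form an uncountable antichain.

The ccc argument in [7] restricts to a dense set of conditions whose last constructed point lies in the domain. It then deletes the last pair and appeals to minimality of size. But that dense set is not closed under this deletion.

**Corollary 3 (ZFC).** *There are $\aleph_1$-dense $D,E\subseteq\mathbb R$ such that no injection $D\to E$ is Lipschitz with any constant. In particular, one cannot require $D^*=D$ in Kunen's theorem.*

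*Proof.* For $x\in2^\omega$ put $\varphi(x)=\sum_j x(j)3^{-j}$. For $x\ne y$,
$$\tfrac12\,3^{-\Delta(x,y)}\le|\varphi(x)-\varphi(y)|\le\tfrac32\,3^{-\Delta(x,y)}.$$
The sets $D=\{\varphi(a_\alpha):\alpha<\omega_1\}+\mathbb Q$ and $E=\{\varphi(b_\beta):\beta<\omega_1\}+\mathbb Q$ are $\aleph_1$-dense.

Given an injection $f:D\to E$, write $f(\varphi(a_\alpha))=\varphi(b_{h(\alpha)})+q_\alpha$ with $q_\alpha\in\mathbb Q$. Again $h$ has countable fibres. As before, there are $n$ and an uncountable $I$ on which $q_\alpha$ is constant and $e_{h(\alpha)}(n)=\alpha$.

For distinct $\alpha,\gamma\in I$ and $k=\Delta(x_\alpha,x_\gamma)$, we get
$$\frac{|f(\varphi(a_\alpha))-f(\varphi(a_\gamma))|}{|\varphi(a_\alpha)-\varphi(a_\gamma)|}\ \ge\ 3^{\,k^2-2^n(2k+1)-1}.$$
Since $I$ is infinite, $k$ takes arbitrarily large values. ∎

## 3. The forcing

Put $Y_n=(\omega^\omega\times\omega^\omega)^n$. A *model* means a countable elementary submodel of $H(\mathfrak c^+)$. Every basic open subset of $Y_n$ belongs to every model.

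**Lemma 4.** *Let $u=((a_i,b_i))_{i=1}^n\in F\subseteq Y_n$. Let $N_1,\dots,N_n$ be models, linearly ordered by inclusion, with $F,b_i\in N_i$ and $a_i\notin N_i$ for each $i$. Then $F$ meets the open set*
$$O=\big\{((a'_i,b'_i))_{i=1}^n:\ d(b_i,b'_i)<d(a_i,a'_i)\text{ for all }i\big\}.$$

*Proof.* Permuting the coordinates, assume $N_1\supseteq\dots\supseteq N_n$. Let $O_i$ be the open set defined by the first $i$ inequalities, so $O_0=Y_n$ and $O_n=O$. For $i=0,\dots,n$ we find $w_i\in F\cap O_i$ whose $j$-th pair has second entry $b_j$ for every $j>i$.

Put $w_0=u$. Given $w_{i-1}$, choose a basic open $W$ with $w_{i-1}\in W\subseteq O_{i-1}$. The set
$$\big\{((a'_j,b'_j))_{j=1}^n\in F\cap W:\ b'_j=b_j\text{ for all }j\ge i\big\}$$
contains $w_{i-1}$. It belongs to $N_i$, since $F,W,b_i,\dots,b_n\in N_i$. By elementarity it has an element $w_i\in N_i$.

The $i$-th pair of $w_i$ is $(a',b_i)$ with $a'\in N_i$, so $a'\ne a_i$. Thus $d(b_i,b_i)=0<d(a_i,a')$, and $w_i\in O_i$. ∎

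To treat both spaces at once, call a nonempty set $A\subseteq\omega^\omega$ *$\aleph_1$-crowded* if each of its nonempty relatively open subsets has size $\aleph_1$. An $\aleph_1$-dense subset of either space is $\aleph_1$-crowded.

For $\aleph_1$-crowded $A$ and $B$, call $f:A\to B$ *good* if it is Lipschitz and satisfies:

- **(a)** $f[W]$ is uncountable for every nonempty basic relatively open $W\subseteq A$;
- **(b)** if $\{a(0):a\in A\}$ is infinite, then $f[A]=B$.

**Proposition 5 (CH).** *For all $\aleph_1$-crowded $A,B$ there is a ccc poset of size $\aleph_1$ that adds a good map $A\to B$.*

*Proof.* By CH, there is an increasing chain of models $(M_\xi)_{\xi<\omega_1}$ whose union contains every point of $\omega^\omega$ and every closed subset of every $Y_n$. Choose it so that $M_0\cap B$ is dense in $B$.

Call $(a,b)\in A\times B$ *allowed* if either $b\in M_0$, or some $M_\xi$ contains $b$ but not $a$. For each $b\in B$, the pair $(a,b)$ is allowed for all but countably many $a\in A$.

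Let $\mathbb P$, ordered by reverse inclusion, consist of the finite sets $p$ of allowed pairs such that
$$d(b,b')\le d(a,a')\qquad\text{for all }(a,b),(a',b')\in p. \tag{2}$$
Condition (2) says exactly that $p$ is a Lipschitz function.

**The ccc.** Let $S\subseteq\mathbb P$ be uncountable. Shrinking $S$, we may fix $r$ and $k$ and write each $p\in S$ as $\{(a_i^p,b_i^p):1\le i\le r\}$, so that:

- $a_i^p{\restriction}k$ and $b_i^p{\restriction}k$ do not depend on $p$;
- $a_1^p{\restriction}k,\dots,a_r^p{\restriction}k$ are distinct;
- each map $p\mapsto b_i^p$ is either injective or constant on $S$.

For $p,q\in S$ and $i\ne j$, the first two properties give
$$d(b_i^p,b_j^q)\le\max\{d(b_i^p,b_j^p),2^{-k}\}\le d(a_i^p,a_j^p)=d(a_i^p,a_j^q).$$
So $p\cup q$ is a condition provided that
$$d(b_i^p,b_i^q)\le d(a_i^p,a_i^q)\qquad\text{for each }i. \tag{3}$$
This is automatic at the indices where $b_i^p$ is constant. Number the other indices $1,\dots,n$. If there are none, we are done.

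Put $u_p=((a_i^p,b_i^p))_{i=1}^n$, and let $F$ be the closure of $\{u_p:p\in S\}$ in $Y_n$. Fix $\xi$ with $F\in M_\xi$. Since $M_\xi$ is countable, there is $p\in S$ with $b_1^p,\dots,b_n^p\notin M_\xi$.

The pairs of $p$ are allowed, so for each $i\le n$ some model $N_i$ of the chain contains $b_i^p$ but not $a_i^p$. As $b_i^p\notin M_\xi$, we have $N_i\supseteq M_\xi$, and hence $F\in N_i$.

Apply Lemma 4 to $u_p$. The open set $O$ meets $F$, so it contains $u_q$ for some $q\in S$. The inequalities defining $O$ are strict, so $q\ne p$, and they imply (3). Thus $S$ is not an antichain.

**Extending a condition.** Let $p\in\mathbb P$ and $a\in A\setminus\operatorname{dom}p$. We claim that there are nonempty relatively open $U\subseteq A$ and $V\subseteq B$, with $a\in U$, such that any allowed pair in $U\times V$ can be added to $p$.

If $p=\emptyset$, take $U=A$ and $V=B$. Otherwise let $c\in\operatorname{dom}p$ be nearest to $a$, and put $\varepsilon=d(a,c)$. Let $U\subseteq A$ and $V\subseteq B$ be the open $\varepsilon$-balls about $a$ and $p(c)$. For $(x,y)\in U\times V$ and $c'\in\operatorname{dom}p$, we have $d(a,c')\ge\varepsilon$, so the ultrametric inequality gives
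$$d(y,p(c'))\le\max\{\varepsilon,d(c,c')\}\le d(a,c')=d(x,c').$$
This proves the claim.

**The generic map is good.** Let $f$ be the union of a generic filter. It is a Lipschitz function by (2). Its domain is $A$, because in the claim we can add $(a,y)$ for any $y\in V\cap M_0$.

For (a), fix $W$, a condition $p$ and $\xi<\omega_1$. Apply the claim to some $a\in W\setminus\operatorname{dom}p$. Both $V$ and $U\cap W$ are uncountable. Choose $y\in V\setminus M_\xi$, then $x\in U\cap W$ with $(x,y)$ allowed, and add this pair to $p$. By genericity, $f[W]$ is contained in no $M_\xi$. Since $\omega_1$ is preserved, $f[W]$ is uncountable.

For (b), suppose $\{a(0):a\in A\}$ is infinite, and fix $p\in\mathbb P$ and $b\in B$. For some $j$, the set $\{x\in A:x(0)=j\}$ is nonempty and disjoint from $\operatorname{dom}p$. It is uncountable, so it contains an $x$ with $(x,b)$ allowed. This $x$ has distance $1$ from every point of $\operatorname{dom}p$, so $p\cup\{(x,b)\}$ is a condition. By genericity, $b\in f[A]$. ∎

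## 4. Proof of Theorem 2

Let $(\ast)$ be the statement that there is a good map $A\to B$ for all $\aleph_1$-crowded $A$ and $B$.

**Forcing $(\ast)$.** Assume $\mathsf{CH}+2^{\aleph_1}=\aleph_2$. Iterate the posets of Proposition 5 with finite support for $\omega_2$ steps. Each proper initial segment is ccc and has a dense subset of size at most $\aleph_1$. It therefore preserves $\mathsf{CH}+2^{\aleph_1}=\aleph_2$, and the proposition applies at every stage.

Every pair of sets of $\aleph_1$ reals in the final extension appears at an intermediate stage. So the usual bookkeeping treats every pair of $\aleph_1$-crowded sets. Cardinals are preserved, so a good map stays good. Hence $(\ast)$ holds in the final extension.

**PFA implies $(\ast)$.** Let $A,B$ be $\aleph_1$-crowded, and enumerate $B$ without repetition as $\{y_\eta:\eta<\omega_1\}$. The $\sigma$-closed collapse of $\mathfrak c$ to $\aleph_1$ adds no reals and forces CH. Follow it by the poset of Proposition 5. The resulting forcing is proper and has a name $\dot f$ for a good map $A\to B$.

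By PFA, there is a filter $G$ meeting the following $\aleph_1$ dense sets:

- for each $a\in A$, the conditions deciding $\dot f(a)$;
- for each nonempty basic relatively open $W\subseteq A$ and each $\xi<\omega_1$, the conditions that force $\dot f(a)=y_\eta$ for some particular $a\in W$ and $\eta>\xi$;
- if $\{a(0):a\in A\}$ is infinite, for each $b\in B$, the conditions that force $\dot f(a)=b$ for some particular $a\in A$.

Put $f(a)=b$ if a member of $G$ forces $\dot f(a)=b$. Any two such equations are forced by a single condition, so $f$ is a Lipschitz function. The dense sets make it total and good.

**$(\ast)$ implies parts 1 and 2.** Let $A,B\subseteq Z$ be $\aleph_1$-dense, and let $f:A\to B$ be good. If $Z=\omega^\omega$, then $f[A]=B$ by (b).

List the nonempty basic relatively open subsets of $A$ as $(W_\xi)_{\xi<\omega_1}$, each appearing $\aleph_1$ times. By (a), we can recursively choose $z_\xi\in W_\xi$ so that the values $f(z_\xi)$ are distinct. Enlarge $\{z_\xi:\xi<\omega_1\}$ to a set $A^*\subseteq A$ meeting each nonempty fibre of $f$ exactly once. Then $A^*$ is $\aleph_1$-dense, and $f$ maps it bijectively onto $f[A]$.

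Since $A$ is dense and $Z$ is complete, $f$ extends to a Lipschitz map $Z\to Z$.

**$(\ast)$ implies part 3.** Let $A,B\subseteq2^\omega$ be $\aleph_1$-dense. The set
$$A'=\{\langle j\rangle^\frown a:j<\omega,\ a\in A\}$$
is $\aleph_1$-crowded. By (b), a good map $f:A'\to B$ is onto. Each map $a\mapsto f(\langle j\rangle^\frown a)$ from $A$ to $B$ is Lipschitz, so it extends to a Lipschitz $f_j:2^\omega\to2^\omega$. Then $\bigcup_jf_j[A]=f[A']=B$. ∎
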